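\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Os}{\mathcal O}
\newcommand{\Mx}{\mathsf M}

\title{The exact order of the corrector error for Dirichlet problems in arbitrarily perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sato showed that the solution of $-\dv(A\nabla u)=f$ in an open set $\Omega$ of small torsional rigidity is close to $wf$, where $w$ is the torsion function. He bounded $\n{u-wf}_q$ by $\n{\nabla f}_{L^r(\Omega)}$ for $q\le2\le r$, at a rate that is optimal for the worst domains. We determine the best constant, up to geometry-independent factors, for every domain. It is $\n{w^{3/2}}_m$ with $1/m=1/q-1/r$ if $q\le r$, and a power of $\n{w}_\infty$ if $q\ge r$. For the Laplacian this holds in the whole Sobolev range of exponents, including $r=1$. For measurable coefficients it holds for all $r$ above a threshold smaller than $2$. For symmetric coefficients in the plane with ellipticity ratio $K^2$, the threshold is exactly $\max\{1,2K/(K+2)\}$. The results hold for relaxed Dirichlet problems.
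\end{abstract}

\section{Introduction}
\subsection{Motivation}
In a periodically perforated domain whose holes are larger than the critical size of \cite{CM}, the solution of the Poisson equation tends to zero. After rescaling it converges to a multiple of the source; see \cite{Jing} and the references there. Sato \cite{Sato} recently extended this to arbitrary perforations.

Let $d\ge2$. Write $M(\alpha,\beta)$ for the measurable matrix fields on $\R^d$ with $A\xi\cdot\xi\ge\alpha|\xi|^2$ and $A^{-1}\xi\cdot\xi\ge\beta^{-1}|\xi|^2$. For $A\in M(\alpha,\beta)$ and a bounded open set $\Omega$, let $Rf\in H^1_0(\Omega)$ solve $-\dv(A\nabla Rf)=f$, and put $w=R1$. The torsional rigidity $T$ is the integral of $w$ when $A=\mathrm{Id}$. By \cite[Theorem 3.1]{Sato}, if $T\to0$ along a sequence of subsets of a bounded set, then along a subsequence $Rf/T\rightharpoonup kf$ for every continuous $f$. Here $k$ is a nonzero measure independent of $f$. The proof rests on the estimate \cite[Theorem 3.2]{Sato}
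\begin{equation}\label{sato}
\n{Rf-wf}_q\le C\,T^{\frac{3+d/q-d/r}{d+2}}\n{\nabla f}_{L^r(\Omega)},\qquad 1\le q\le2\le r\le\infty .
\end{equation}
(Our $r$ is $p'$ in \cite{Sato}.) The power of $T$ is attained by specially chosen domains, but for periodic perforations the error is much smaller.

\begin{question}
What is the true size of $Rf-wf$ in a given domain, and for which $q,r$ is it controlled by the gradient of $f$ inside the domain?
\end{question}

\subsection{Overview of main results}
Let $\mathcal E_{q,r}$ be the best constant in $\n{Rf-wf}_q\le\mathcal E_{q,r}\n{\nabla f}_{L^r(\Omega)}$. Define
\[
N_{q,r}(w):=\begin{cases}\n{w^{3/2}}_m,\quad \frac1m=\frac1q-\frac1r,&\text{if }q\le r,\\[2pt]
\n{w}_\infty^{(3+d/q-d/r)/2},&\text{if }q\ge r.\end{cases}
\]
The \emph{Sobolev range} is the set of $q,r\in[1,\infty]$ with
\begin{equation}\label{sob}
\frac1r-\frac1q\le\frac1d,\qquad (q,r)\ne(\infty,d).
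\end{equation}
Put $\Lambda=\beta/\alpha$ and $K=\sqrt\Lambda$. We shall find constants $\kappa(d,\Lambda)\in(0,1)$ and $\Lambda_0(d)>1$. We call $r\in[1,\infty]$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(H1)] $r>2-\kappa(d,\Lambda)$;
\item[(H2)] $\Lambda\le\Lambda_0(d)$;
\item[(H3)] $d=2$, $A$ is symmetric, and $r>2K/(K+2)$.
\end{itemize}
Thus every $r\ge2$ is always admissible, and every $r\ge1$ is admissible for the Laplacian.

\begin{theorem}[Theorem \ref{main} and Example \ref{neck}]
Let $\Omega\ne\varnothing$ be bounded and open, and let $A\in M(\alpha,\beta)$.
\begin{enumerate}
\item If \eqref{sob} holds and $r$ is admissible, then $\mathcal E_{q,r}\asymp N_{q,r}(w)$, with constants depending only on $d,\alpha,\beta,q,r$.
\item If \eqref{sob} fails, then $\mathcal E_{q,r}=\infty$.
\item If $1\le r<2K/(K+2)$, then in every dimension and for every $q$ there are a symmetric $A\in M(\alpha,\beta)$ and domains for which $\mathcal E_{q,r}/N_{q,r}(w)$ is unbounded.
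\end{enumerate}
\end{theorem}

Corollary \ref{cor} deduces \eqref{sato} for all these exponents, and gives the exact rate of the corrector approximation along every sequence of domains. For example, the normalized $L^1$ error for Lipschitz sources has the exact order $\int w^{3/2}/\int w$.

For symmetric coefficients in the plane, the estimate with $r=1$ holds if $\beta/\alpha<4$ and fails in general if $\beta/\alpha>4$. Two points remain open. We do not decide the borderline exponent $r=2K/(K+2)$ for $K\ge2$. For $d\ge3$, or for nonsymmetric $A$, and $\Lambda>\Lambda_0$, we only locate the threshold between $2K/(K+2)$ and $2-\kappa$.

\medskip\noindent\textbf{Idea of the proofs.}
If $G$ is the Green function, then $|Rf-wf|(x)\le\int G(x,y)|f(x)-f(y)|\,dy$.

\emph{Step 1: separation of scales.} We split this integral into averaged oscillations of $f$ at dyadic scales. The scales larger than $(\Mx w(x))^{1/2}$ are damped, where $\Mx$ is the maximal operator. Sources that oscillate at the local scale $\sqrt w$ give the matching lower bound.

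\emph{Step 2: one scale.} The domain satisfies no uniform Poincar\'e--Wirtinger inequality, since its parts may communicate through narrow necks. We decompose $f$ into level sets. Where a level surface has large area, a trivial bound is enough. Where it has small area, the solutions generated by its two sides have almost disjoint supports. Their product then decays, and a resolvent identity turns this decay into a contraction from one scale to a smaller one.

\medskip\noindent\textbf{Novelties and earlier work.}
The problem, the corrector $wf$ and the normalization by $T$ are due to Sato. He uses an energy estimate together with inequalities adapted from \cite{BR,vBB}. His argument also gives a geometry-dependent upper bound, which we compare with ours in Remark \ref{compare}. To our knowledge, the two-sided estimate for each domain and the exponents $q>2$ and $r<2$ are new.

In the whole space, the control of heat flow across a set by its perimeter appears in Ledoux \cite{Le}. The decay of disjointly supported subharmonic functions is due to Alt, Caffarelli and Friedman \cite{ACF}; see also \cite{CJK,Ve}. For measurable planar coefficients, the exponent $1/K$ goes back to \cite{Me,PS}, and Tortone \cite{To} proved a two-phase monotonicity formula at a single point. We need a bound at many points simultaneously. We obtain it from Astala's theorem \cite{As}, by a reduction of the kind used in \cite{LN}. The radii in our lower bound are analogous to the critical radii in \cite{Sh}.

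\subsection{Organization of the paper}
Section \ref{prelim} collects known facts. Section \ref{results} proves the main theorem from a one-scale estimate and shows its optimality. Section \ref{rough} proves the one-scale estimate. The appendix contains the two-phase estimates.

\section{Preliminaries}\label{prelim}
\subsection{Notations}
Balls $B(x,\rho)$ are open, $tB$ is the concentric dilate of $B$, and suprema of functions are essential suprema. The Hardy--Littlewood maximal operator is $\Mx$. Put
\[
\br x=1+|x|,\qquad\psi(x)=\br x^{-d-1},\qquad\psi_\rho(x)=\rho^{-d}\psi(x/\rho).
\]
Then $\psi_\rho*|h|\le C\Mx h$, $\psi(x)\le\br{x-y}^{d+1}\psi(y)$, and $\psi*\psi_\delta\le C\psi$ for $\delta\le1$.

A \emph{cut} is an ordered pair $(E,F)$ of disjoint open sets whose union is the complement of their common boundary, which is a compact smooth hypersurface. If $f\in C_c^\infty(\R^d)$, then $(\{f>t\},\{f<t\})$ is a cut for a.e.\ $t$. The empty hypersurface is allowed.

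\subsection{Capacitary measures and relaxed Dirichlet problems}
We use the setting of \cite[Section 2]{Sato}. Let $D$ be bounded and open. The measure $I_D$ vanishes on sets contained in $D$ up to capacity zero and is infinite on all other sets. The class $\mathcal M_{\rm cap}(D)$ consists of the capacitary measures $\mu\ge I_D$. For such $\mu$, let $\mathcal L$ be the operator of the form
\[
\int A\nabla u\cdot\nabla\varphi+\int u\varphi\,d\mu\qquad\text{on }H^1_\mu=H^1(\R^d)\cap L^2(\mu).
\]
Put $R=\mathcal L^{-1}$ and $w=R1$. Elements of $H^1_\mu$ vanish quasi-everywhere outside the set of finiteness $\Omega_\mu$, of which we fix a Borel representative. The choice $\mu=I_\Omega$ gives the Dirichlet problem in $\Omega$, with $\Omega_\mu=\Omega$. The torsional rigidity satisfies $T(\mu)\asymp_{\alpha,\beta}\n w_1$ by \cite[Lemma 2.10]{Sato}. In the proofs we divide $\mathcal L$ by $\alpha$, so that $A\in M(1,\Lambda)$.

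Let $P_t=e^{-t\mathcal L}$ act on $L^2(\Omega_\mu)$, and extend its kernel $p_t$ by zero. Both $P_t$ and $P_t^*$ are sub-Markovian. The comparison principle \cite{DMM} and Aronson's bound \cite{Ar} give
\begin{equation}\label{gauss}
0\le p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},
\end{equation}
with $C,c$ depending only on $d,\Lambda$. The Green function $G=\int_0^\infty p_t\,dt$ defines $Rf$ for $f\in L^1(D)$. We also use
\[
J_\rho=(1+\rho^2\mathcal L)^{-1}=\int_0^\infty e^{-t}P_{t\rho^2}\,dt .
\]
Its kernel satisfies $J_\rho(x,y)\le\rho^{-d}j((x-y)/\rho)$, where $j$ is a fixed function with finite moments of all orders. A dilation of $\R^d$, applied to $A$ and $\mu$, turns $J_\rho$ into $J_1$.

\subsection{Subsolutions}
Let $B$ be a ball of radius $\rho$. If $0\le u\in H^1(2B)$ and $-\dv(A\nabla u)\le1$, then \cite[Chapter 8]{GT}
\begin{equation}\label{S1}
\sup_Bu+\rho\Big(\fint_B|\nabla u|^2\Big)^{1/2}\le C\Big(\fint_{2B}u+\rho^2\Big).
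\end{equation}
If moreover $u$ vanishes on half of $2B$, the weak Harnack inequality gives
\begin{equation}\label{S2}
\sup_Bu\le(1-c)\sup_{2B}u+C\rho^2 .
\end{equation}
For bounded $f$, the following inequalities hold in all of $\R^d$:
\begin{equation}\label{kato}
-\dv(A\nabla(Rf)_\pm)\le|f|,\qquad -\dv(A\nabla J_1f)+J_1f\le f\quad\text{if }f\ge0 .
\end{equation}
To see this for a solution $u$, test with $\varphi\min\{u_\pm/t,1\}$, $\varphi\ge0$, and let $t\searrow0$.

Every sequence in $M(1,\Lambda)$ has a subsequence that $H$-converges on every ball to an element of $M(1,\Lambda)$, and the transposes converge to the transpose. We use the following case of \cite[Theorem 3.1]{DMu}. Suppose that $A_j$ $H$-converges to $A$, that $u_j\rightharpoonup u$ in $H^1_{\rm loc}$, and that $-\dv(A_j\nabla u_j)\le C$. Then $A_j\nabla u_j\rightharpoonup A\nabla u$ in $L^2_{\rm loc}$.

\section{Main results}\label{results}
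\subsection{Two-sided error estimates and convergence}
For $\mu\in\mathcal M_{\rm cap}(D)$, let $\mathcal E_{q,r}$ be the best constant in
\[
\n{Rf-wf}_q\le\mathcal E_{q,r}\n{\nabla f}_{L^r(\Omega_\mu)},\qquad f\in W^{1,r}(D).
\]
One may take $D=\Omega$ when $\mu=I_\Omega$, so no extension of $f$ is assumed. Put
\[
\Os f(x)=\int G(x,y)|f(x)-f(y)|\,dy\ \ge\ |Rf-wf|(x).
\]

\begin{theorem}\label{main}
Let $A\in M(\alpha,\beta)$, $\mu\in\mathcal M_{\rm cap}(D)\setminus\{I_\varnothing\}$ and $q,r\in[1,\infty]$.
\begin{enumerate}
\item If \eqref{sob} holds and $r$ is admissible, then for every $f\in W^{1,r}(D)$,
\[
\n{\Os f}_q\le C\,N_{q,r}(w)\n{\nabla f}_{L^r(\Omega_\mu)} .
\]
\item If \eqref{sob} holds, then $\mathcal E_{q,r}\ge c\,N_{q,r}(w)$. Otherwise $\mathcal E_{q,r}=\infty$.
\end{enumerate}
The constants depend only on $d,\alpha,\beta,q,r$. If $r\ge\max\{q,2\}$, then $C$ depends only on $d,\alpha,\beta$.
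\end{theorem}

\begin{corollary}\label{cor}
Let $A^\varepsilon\in M(\alpha,\beta)$ and $\mu^\varepsilon\in\mathcal M_{\rm cap}(D)\setminus\{I_\varnothing\}$, with $T_\varepsilon=T(\mu^\varepsilon)\to0$. Write $R^\varepsilon,w^\varepsilon$ for the corresponding objects. Assume \eqref{sob}, and let $r$ be admissible for every $A^\varepsilon$.
\begin{enumerate}
\item We have
\[
\sup_{\n{\nabla f}_{L^r(\Omega_{\mu^\varepsilon})}\le1}\Big\|\frac{R^\varepsilon f}{T_\varepsilon}-\frac{w^\varepsilon}{T_\varepsilon}f\Big\|_q\asymp\frac{N_{q,r}(w^\varepsilon)}{T_\varepsilon}\lesssim T_\varepsilon^{\frac{3+d/q-d/r}{d+2}-1}.
\]
\item If $\n{w^\varepsilon}_\infty\lesssim T_\varepsilon$, this supremum has the exact order $T_\varepsilon^{(1-d(1/r-1/q)_+)/2}$.
\item If $f$ is bounded on $\R^d$ with nondecreasing modulus of continuity $\omega_f$, then
\[
T_\varepsilon^{-1}\n{R^\varepsilon f-w^\varepsilon f}_1\lesssim\omega_f(\ell_\varepsilon),\qquad \ell_\varepsilon:=\frac{\int(w^\varepsilon)^{3/2}}{\int w^\varepsilon}\lesssim T_\varepsilon^{1/(d+2)} .
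\]
\end{enumerate}
\end{corollary}

\begin{proof}
Optimizing $\rho$ in \eqref{S1} gives $\n w_\infty\lesssim\n w_1^{2/(d+2)}$. Also $\n{w^{3/2}}_m\le\n w_\infty^{3/2-1/m}\n w_1^{1/m}$. With Theorem \ref{main}, this proves Item 1. In Item 2, all Lebesgue norms of $w^\varepsilon$ are comparable to $T_\varepsilon$, because $D$ is bounded.

For Item 3, mollify $f$ at scale $\ell_\varepsilon$. The result $\tilde f$ satisfies $\n{f-\tilde f}_\infty+\ell_\varepsilon\n{\nabla\tilde f}_\infty\lesssim\omega_f(\ell_\varepsilon)$. Apply the case $(q,r)=(1,\infty)$ to $\tilde f$, and apply $\n{Rh-wh}_1\le2\n w_1\n h_\infty$ to $h=f-\tilde f$.
\end{proof}

Item 3 makes the convergence $(R^\varepsilon f-w^\varepsilon f)/T_\varepsilon\to0$ of \cite[Theorem 3.1]{Sato} quantitative for every continuous source. Item 2 covers supercritical periodic perforations. For $q\le2\le r$, its upper bound is contained in \cite[Proposition 4.1]{Sato}.

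\begin{remark}\label{compare}
For $q\le2\le r$, \cite[Theorem 3.2 and Lemma 2.13]{Sato} also give $\mathcal E_{q,r}\lesssim\n w_{q/(2-q)}^{1/2}\n w_{2r/(r-2)}$. By H\"older's inequality this is at least $N_{q,r}(w)$, and it can be larger by a power of $T$.

Indeed, take a disjoint union of about $b^{-d}$ balls of radius $b$ and one ball of radius $b^{3/(d+3)}$. Let $(q,r)=(1,\infty)$. Then $T\asymp b^2$, and the normalized error has the exact order $T^{1/2}$. The bound just quoted gives $T^{(d+6)/(4d+12)}$, and \eqref{sato} gives $T^{1/(d+2)}$.
\end{remark}

Call an admissible exponent $s\in[1,2)$ \emph{basic} if it satisfies (H1), or (H2) with $s=1$, or (H3) with $s=1$ in case $K<2$. For every admissible $r$ there is a basic $s\le r$, with $s<r$ unless $r=1$. For $\nu\ge d+1$ put
\[
\Os_\rho f(y)=\int J_\rho(y,z)\Big\langle\frac{y-z}\rho\Big\rangle^{\nu}|f(y)-f(z)|\,dz,\qquad g=|\nabla f|\chi_{\Omega_\mu}.
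\]
For a cut $(E,F)$, let $\sigma$ be the restriction of $\mathcal H^{d-1}$ to $\partial E\cap\Omega_\mu$.

\begin{proposition}[One-scale estimate]\label{local}
Let $s$ be basic. There are $\nu\ge d+1$, $C$ and $\gamma>0$, depending only on $d,\Lambda,s$, such that
\begin{equation}\label{loc1}
\psi_\rho*\Os_\rho f\le C\rho\,(\psi_\rho*g^s)^{1/s}\qquad(f\in W^{1,s}(D),\ \rho>0).
\end{equation}
If $s=1$, then every cut satisfies, with $P=\sigma(\R^d)$ and $\rho_0=P^{1/(d-1)}$,
\begin{equation}\label{loc2}
\n{\Os_\rho\chi_E}_1\le C\rho P\min\{1,(\rho_0/\rho)^\gamma\}.
\end{equation}
\end{proposition}

The proof is given in Section \ref{rough}.

\subsection{Proof of the upper bound}
\begin{lemma}\label{scales}
Let $W=\Mx w$ and $f\in L^1(D)$. Then, almost everywhere,
\[
\Os f\le C\sum_{\rho\in2^{\mathbb Z}}W\min\{1,W/\rho^2\}\;\psi_\rho*\Os_\rho f .
\]
\end{lemma}

\begin{proof}
Put $h_t=P_t1$ and $h_0=1$. The function $h_t$ is nonincreasing in $t$, and $w=\int_0^\infty h_t\,dt$. Hence $h_t\le w/t$ and $w\le t+P_tw$.

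For $t>0$ let $t_j=2^{-j}t$, and set
\[
a_j=\int p_{t_j}(x,y)|f(x)-f(y)|\,h_{t-t_j}(y)\,dy .
\]
The semigroup property and the triangle inequality give
\[
a_{j-1}\le a_j+\iint p_{t_j}(x,y)p_{t_j}(y,z)|f(y)-f(z)|\,h_{t-t_{j-1}}(z)\,dy\,dz .
\]
By \eqref{gauss}, $a_j\to0$ at Lebesgue points of $f$. Sum over $j$, integrate over $t$, and take $t_j$ as the new variable in the $j$th term. Monotonicity gives $\sum_{j\ge1}2^jh_{(2^j-2)t}\le2+2w/t$. Since $\Os f(x)=\int_0^\infty a_0\,dt$, we obtain
\begin{equation}\label{tele}
\Os f(x)\le2\int_0^\infty\!\iint p_t(x,y)p_t(y,z)|f(y)-f(z)|\Big(1+\frac{w(z)}t\Big)dy\,dz\,dt .
\end{equation}

Let $\rho^2\le t\le4\rho^2$ and $V=\psi_\rho*w$. Then $V\le CW$ and $V(z)\le\br{(y-z)/\rho}^{d+1}V(y)$. Write $\Gamma(x)$ for any function $C\rho^{-d}e^{-c|x|^2/\rho^2}$. We have $h_{t/8}\le16P_{t/16}w/t\le CV/\rho^2$, and therefore
\[
p_{t/4}(y,z)\le C\rho^{-d}h_{t/8}(y)\le C\rho^{-d}V(y)/\rho^2 .
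\]
The geometric mean with \eqref{gauss} gives $p_{t/4}(y,z)\le(V(y)/\rho^2)^{1/2}\Gamma(y-z)$. Composing four such kernels, and using \eqref{gauss} again, we get
\[
p_t(x,y)\le\min\{1,W(x)/\rho^2\}^2\,\Gamma(x-y).
\]
Moreover, $w\le t+CV$ implies
\[
1+\frac{w(z)}t\le C\Big(1+\frac{W(x)}{\rho^2}\Big)\Big\langle\frac{x-y}\rho\Big\rangle^{d+1}\Big\langle\frac{y-z}\rho\Big\rangle^{d+1}.
\]
Finally, $\int_{\rho^2}^{4\rho^2}p_t(y,z)\,dt\le e^4\rho^2J_\rho(y,z)$. Insert these three bounds in \eqref{tele}, and use $(\rho^2+W)\min\{1,W/\rho^2\}\le2W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Item 1]
Choose a basic $s\le r$, with $s<r$ unless $r=1$. Lemma \ref{scales} and \eqref{loc1} give
\begin{equation}\label{wolff}
\Os f\le C\sum_{\rho\in2^{\mathbb Z}}W\min\{1,W/\rho^2\}\,\rho\,(\psi_\rho*g^s)^{1/s}.
\end{equation}
In particular, with $g_*=(\Mx g^s)^{1/s}$, we have the pointwise estimate
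\[
\Os f\le C(\Mx w)^{3/2}g_* .
\]
If $q\le r$ and $r>1$, the claim follows from H\"older's inequality and the maximal theorem in $L^{3m/2}$ and $L^{r/s}$. For $r\ge2$ we can fix $s=2-\kappa/2$, which gives the asserted uniformity.

Now let $q\ge r$, $\ell=\n w_\infty^{1/2}$ and $a=1+d/q-d/r\in[0,1]$. Young's inequality gives $\n{(\psi_\rho*g^s)^{1/s}}_q\le C\rho^{a-1}\n g_r$. If $a>0$, then \eqref{wolff} and $W\le\ell^2$ yield $\n{\Os f}_q\le C\ell^{2+a}\n g_r$, as required.

If $a=0$ and $1<r<d$, we use Hedberg's argument \cite{He}:
\[
\Os f\le C\ell^2\sum_\rho\rho\min\{g_*,\rho^{-d/r}\n g_r\}\le C\ell^2g_*^{1-r/d}\n g_r^{r/d}.
\]
Since $q(1-r/d)=r$, the maximal theorem applies again.

There remains $(q,r)=(d/(d-1),1)$. For a cut, put $X_\rho=\n{\Os_\rho\chi_E}_1$. Since $\Os_\rho\chi_E\le C$,
\[
\n{\psi_\rho*\Os_\rho\chi_E}_q\le C\min\{X_\rho^{1/q},X_\rho/\rho\}\le CP\min\{(\rho/\rho_0)^{1/q},(\rho_0/\rho)^\gamma\}
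\]
by \eqref{loc2}. Lemma \ref{scales} gives $\n{\Os\chi_E}_q\le C\ell^2P$. For $f\in C_c^\infty(\R^d)$ we have $\Os f=\int\Os\chi_{\{f>t\}}\,dt$. Minkowski's inequality and the coarea formula then give $\n{\Os f}_q\le C\ell^2\n g_1$. The approximation at the end of Section \ref{rough} extends this to $W^{1,1}(D)$.
\end{proof}

\begin{remark}
If $f\in W^{1,r}(\R^d)$ and the gradient is measured on all of $\R^d$, the upper bound holds for every $A$ in the whole range \eqref{sob}. Indeed, \eqref{loc1} with $s=1$ and $g=|\nabla f|$ follows from the moment bounds for $J_\rho$ and from $|f(y+h)-f(y)|\le|h|\int_0^1|\nabla f(y+th)|\,dt$. Likewise, \eqref{loc2} with $P=\mathcal H^{d-1}(\partial E)$ and $\gamma=1$ follows from these bounds and the isoperimetric inequality. The proof above then applies unchanged.
\end{remark}

\subsection{Optimality of the error estimates}
We may use complex sources, since this changes $\mathcal E_{q,r}$ by at most a factor $2$. Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$. For $B=B(x_0,\rho)$ put
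\[
\varphi_B(x)=\zeta\Big(\frac{x-x_0}\rho\Big)e^{iL(x-x_0)_1/\rho}.
\]

\begin{lemma}\label{osc}
There are $L,c>0$, depending only on $d,\Lambda$, with the following property. Suppose that $\bar w:=\fint_Bw\ge\rho^2$ and $\fint_{4B}w\le16\bar w$. If $f$ is bounded and $f=\varphi_B$ on $4B$, then $\fint_{4B}|Rf-wf|\ge c\bar w$.
\end{lemma}

\begin{proof}
Put $u=Rf$ and $Z=\fint_{4B}|u-wf|$. Apply \eqref{kato} and \eqref{S1} to the positive and negative parts of $\operatorname{Re}u$ and $\operatorname{Im}u$. This gives
\[
\fint_{2B}(|u|+\rho|\nabla u|)\le C\Big(\fint_{4B}|u|+\rho^2\Big)\le C(Z+\bar w),
\]
with $C$ independent of $L$. Integration by parts in $x_1$ yields $|\fint_{2B}u\overline{\varphi_B}|\le CL^{-1}(Z+\bar w)$. Therefore
\[
2^{-d}\bar w\le\fint_{2B}w|\varphi_B|^2\le CL^{-1}(Z+\bar w)+2^dZ .
\]
It suffices to take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Item 2]
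For a Lebesgue point $x$ with $w(x)>0$, let $\rho(x)$ be the largest $\rho$ with $\fint_{B(x,\rho)}w\ge\rho^2$. Equality holds at this radius, and $\rho(x)\le\n w_\infty^{1/2}$. By maximality, $B=B(x,\rho(x))$ satisfies the hypotheses of Lemma \ref{osc}, and \eqref{S1} gives $\sup_{20B}w\le C\rho(x)^2$.

By Vitali's lemma there are such balls $B_i$, of radii $\rho_i$, for which the $4B_i$ are disjoint and the $20B_i$ cover almost all of $\{w>0\}$. Thus
\begin{equation}\label{cover}
\int w^{3m/2}\le C\sum_i\rho_i^{3m+d}\quad(m<\infty),\qquad\n w_\infty\le C\sup_i\rho_i^2 .
\end{equation}
For a finite sum $f=\sum c_i\varphi_{B_i}$, Lemma \ref{osc} gives
\[
\n{Rf-wf}_q\ge c\,\n{(c_i\rho_i^{2+d/q})_i}_{\ell^q},\qquad\n{\nabla f}_r\le C\,\n{(c_i\rho_i^{d/r-1})_i}_{\ell^r}.
\]
Optimizing over $(c_i)$, we get
\[
\mathcal E_{q,r}\ge c\,\n{(\rho_i^{3+d/q-d/r})_i}_{\ell^m},\qquad 1/m=(1/q-1/r)_+ .
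\]
Under \eqref{sob}, the right side is at least $cN_{q,r}(w)$ by \eqref{cover}.

Now fix a Lebesgue point $x_0$ with $w(x_0)>0$. Lemma \ref{osc} applies to $B(x_0,\rho)$ for all small $\rho$, and gives $\mathcal E_{q,r}\ge cw(x_0)\rho^{1+d/q-d/r}$. This is unbounded if $1/r-1/q>1/d$.

If $(q,r)=(\infty,d)$, take smooth $f_j$, bounded in $W^{1,d}(\R^d)$, with $f_j(x_0)\to\infty$. Then $\n{wf_j}_\infty\ge w(x_0)f_j(x_0)\to\infty$. On the other hand, $Rf_j$ is uniformly bounded, because $R$ maps $L^d$ to $L^\infty$.
\end{proof}

\begin{example}[Two chambers joined by a neck]\label{neck}
Let $K>2$ and $1\le r<2K/(K+2)$. Use polar coordinates $(\varrho,\vartheta)$ in the $(x_1,x_2)$-plane. Let $A=\mathrm{Id}+(K^2-1)e_\varrho\otimes e_\varrho\in M(1,K^2)$ be Meyers' coefficient \cite{Me}, and put
\[
\Omega_\rho=\big(\{\varrho<1\}\setminus\{x_2=0,\ |x_1|\ge\rho\}\big)\times(0,1)^{d-2}.
\]
Then, for every $q$, $\mathcal E_{q,r}\to\infty$ as $\rho\searrow0$, while $N_{q,r}(w)\asymp1$.
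\end{example}

\begin{proof}
Let $\Omega^+=\Omega_\rho\cap\{x_2>0\}$, which does not depend on $\rho$, and let $w_+$ be its torsion function for $A$. Since $\Omega_\rho$ lies between $\Omega^+$ and a fixed cylinder, $N_{q,r}(w)\asymp1$. The function
\[
\Psi=(\varrho^{1/K}-\varrho^{2+1/K})\sin\vartheta\prod_{i\ge3}\sin(\pi x_i)
\]
belongs to $H^1_0(\Omega^+)$. Direct computation gives $0\le-\dv(A\nabla\Psi)\le C$. Hence $w\ge w_+\ge c\Psi$ in $\Omega^+$. By the weak Harnack inequality, $w\ge c\rho^{1/K}$ on
\[
\Sigma=\{x_2=0,\ |x_1|<\rho/2\}\times(1/4,3/4)^{d-2}.
\]
The function $e=w-w_+$ is nonnegative and $A$-harmonic in $\Omega^+$. Test its equation with $\Psi$ and integrate by parts. The axis contributes nothing, since $e$ is bounded and $|\nabla\Psi|\le C\varrho^{1/K-1}$. We obtain
\[
C\int_{\Omega^+}e\ge-\int_{\Omega^+}e\dv(A\nabla\Psi)=\int_{\Omega_\rho\cap\{x_2=0\}}w\,\partial_2\Psi\ge c\rho^{1/K}\int_\Sigma|x_1|^{1/K-1}\ge c\rho^{2/K}.
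\]

Let $f=\operatorname{sign}(x_2)\min\{(\varrho/\rho-1)_+,1\}$. Then $f\in W^{1,\infty}(\Omega_\rho)$ and $\n{\nabla f}_{L^r(\Omega_\rho)}\le C\rho^{2/r-1}$. By symmetry, $Rf$ vanishes on $\{x_2=0\}$, so $Rf\le w_+$ in $\Omega^+$. Thus $wf-Rf\ge e-w(1-f)$ there, and
\[
\n{Rf-wf}_1\ge c\rho^{2/K}-C\rho^2 .
\]
For small $\rho$ it follows that $\mathcal E_{q,r}\ge c\rho^{2/K+1-2/r}$. The exponent is negative.
\end{proof}

\section{The one-scale estimate for rough source terms}\label{rough}
Fix a basic $s$ and put $p=s'$. Let $\lambda\in(1,2]$ be given by Lemma \ref{many} below. Under (H2) we compute all constants with $\Lambda=2$, and we determine $\Lambda_0\le2$ in the course of the proof.

\subsection{Cuts of small area}
Tile $\R^d$ by unit cubes $Q$ with centers $x_Q$. Divide these into cubes $Q'$ of side $\tau=1/n$, where $n\ge4\sqrt d$ is an integer. Given $\eta\in(0,1)$, call a cut \emph{light at $Q$} if $\sigma(B(x_Q,1/\eta))\le\eta$. Define a function $b$, constant on each $Q'\subset Q$, by
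\[
b|_{Q'}=\sup\Big\{\sup_{3Q'}J_1^*\chi_E\,\cdot\,\sup_{3Q'}J_1\chi_F:\ (E,F)\text{ is light at }Q\Big\}.
\]

\begin{lemma}\label{light}
There is $C=C(d,\Lambda,s)$ such that for every $n$ there is $\eta=\eta(d,\Lambda,s,n)$ for which
\[
\n b_{L^p(Q)}\le C\tau^\lambda\qquad\text{for all }A,\ D,\ \mu,\ Q .
\]
Here $A$ ranges over $M(1,\Lambda)$ under (H1), over $M(1,1+\eta)$ under (H2), and over the symmetric elements of $M(1,\Lambda)$ under (H3).
\end{lemma}

\begin{proof}
Fix $n$ and, by translation, $Q$. Take any sequence $A_j,\mu_j$ allowed for $\eta=1/j$, and let $b_j$ be the corresponding functions. It suffices to show that $\limsup\n{b_j}_{L^p(Q)}\le C\tau^\lambda$ along a subsequence, with $C$ independent of $n$ and of the sequence.

For each of the finitely many $Q'\subset Q$, choose light cuts $(E_j,F_j)$ that attain $b_j|_{Q'}$ up to $1/j$. With the resolvents for $A_j,\mu_j$, put
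\[
u_j=J_1^*\chi_{E_j},\qquad v_j=J_1\chi_{F_j},\qquad z_j=J_11,\qquad z_j^*=J_1^*1 .
\]
These functions take values in $[0,1]$. By \eqref{kato} and \eqref{S1}, they are uniformly bounded in $H^1$ on unit balls. Pass to a subsequence along which they converge weakly in $H^1_{\rm loc}$ to $u,v,z,z^*$, the $A_j$ $H$-converge to some $A$, and $\chi_{F_j}\rightharpoonup\chi$ weakly*. Under (H2), $A\in M(1,1)$, that is, $A=\mathrm{Id}$. Under (H3), $A$ is symmetric and $z=z^*$. The inequalities \eqref{kato} pass to the limit. In particular,
\begin{equation}\label{limit}
-\dv(A\nabla v)+v\le\chi .
\end{equation}

We claim that $\chi_{E_j}v_j\to0$ in $L^1_{\rm loc}$. The trace of $v_j$ on $\partial E_j$ agrees $\mathcal H^{d-1}$-a.e.\ with its quasi-continuous representative, which vanishes outside $\Omega_{\mu_j}$. Hence the distributional gradient of $\chi_{E_j}v_j$ is $\chi_{E_j}\nabla v_j$ plus a measure of total variation at most $1/j$ in $B(x_Q,j)$. By compactness in $BV$, a subsequence of $\chi_{E_j}v_j$ converges in $L^1_{\rm loc}$ to some $v'\ge0$. The gradient of $v'$ is uniformly bounded in $L^2$ on unit balls.

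Since $\chi_{E_j}\chi_{F_j}=0$, we have $v'(v-v')=0$ and $v'\chi=0$. In particular, $v=v'$ and $\nabla v=\nabla v'$ a.e.\ on $\{v'>0\}$. Test \eqref{limit} with $v'e^{-|x|/\Lambda}$. This gives
\[
\int(|\nabla v'|^2+v'^2)e^{-|x|/\Lambda}\le\int|\nabla v'|\,v'e^{-|x|/\Lambda},
\]
so $v'=0$. This proves the claim.

The same argument applies with $E_j$ and $F_j$ exchanged, and to the adjoints. Therefore $v=\lim\chi_{F_j}z_j$ and $u=\lim\chi_{E_j}z_j^*$ in $L^1_{\rm loc}$. It follows that
\[
uv=0,\qquad v(z-v)=0,\qquad u(z^*-u)=0 .
\]
Thus $\nabla v=\chi_{\{v>0\}}\nabla z$ and $\nabla u=\chi_{\{u>0\}}\nabla z^*$. The finitely many pairs $(u,v)$ satisfy the hypotheses of Lemma \ref{many}. Let $a$ be the function defined there.

For $x\in Q'$, \eqref{S1} gives
\[
\limsup_j\sup_{3Q'}u_j\le C\Big(\sup_{B(x,4\sqrt d\tau)}u+\tau^2\Big),
\]
and likewise for $v_j$. Hence $\limsup b_j(x)\le C(a(x,4\sqrt d\tau)+\tau^2)$. Lemma \ref{many} completes the proof.
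\end{proof}

\subsection{Proof of Proposition \ref{local}}
Choose $\theta\in(0,1/2)$ with $\lambda(1-\theta)\ge1+2\theta$, and choose $\nu\ge\max\{d+1,3/\theta\}$. Put
\[
\delta=\tau^{1+\theta},\qquad\mathfrak a=\delta^2+b^{1-\theta}.
\]
The integer $n=1/\tau$ will be fixed later, and $\eta$ is given by Lemma \ref{light}. Constants $C$ do not depend on $n$, while constants $C_n$ may. By Lemma \ref{light} and H\"older's inequality,
\begin{equation}\label{small}
\sup_Q\n{\mathfrak a}_{L^p(Q)}\le C\delta\tau^\theta .
\end{equation}

\emph{Step 1: one cut.} We prove that every cut satisfies
\begin{equation}\label{step}
\psi*\Os_1\chi_E\le C_n\,\psi*\sigma+C\delta^{-2}\,\psi*(\mathfrak a\,\Os_\delta\chi_E),
\end{equation}
and that the first term on the right can be omitted if $\sigma(\R^d)\le\eta$.

Put $S=\delta^2+(1-\delta^2)J_1$. The resolvent identity says that $J_1=SJ_\delta=J_\delta S$. Consequently
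\[
S[\chi_E,J_\delta]S=S\chi_EJ_1-J_1\chi_ES=\delta^2[\chi_E,J_1].
\]
Multiply by $\chi_E$ on the left and by $\chi_F$ on the right. Since $[\chi_E,J_\delta]=\chi_EJ_\delta\chi_F-\chi_FJ_\delta\chi_E$, discarding the negative term gives the inequality between kernels
\[
\chi_EJ_1\chi_F\le\delta^{-2}(\chi_ES\chi_E)\,J_\delta\,(\chi_FS\chi_F).
\]
Fix $x_0$. Use $\psi(x_0-x')\br{x'-y'}^\nu\le\br{x'-x}^{\nu+d+1}\psi(x_0-x)\br{x-y}^\nu\br{y-y'}^\nu$ to obtain
\begin{multline}\label{kernel}
\iint_{E\times F}\psi(x_0-x)\br{x-y}^\nu J_1(x,y)\,dx\,dy\\
\le\delta^{-2}\iint_{E\times F}\psi(x_0-x)\br{x-y}^\nu J_\delta(x,y)U(x)V(y)\,dx\,dy,
\end{multline}
where
\[
U(x)=\delta^2+\int_EJ_1(x',x)\br{x'-x}^{\nu+d+1}dx',\qquad V(y)=\delta^2+\int_FJ_1(y,y')\br{y-y'}^\nu dy' .
\]
H\"older's inequality and the moment bounds give $U\le\delta^2+C(J_1^*\chi_E)^{1-\theta}$ and $V\le\delta^2+C(J_1\chi_F)^{1-\theta}$. In particular, $U,V\le C$.

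We split the right side of \eqref{kernel} according to the unit cube $Q$ containing $x$. If the cut is not light at $Q$, the contribution of $Q$ is at most
\[
C\delta^{-2}\psi(x_0-x_Q)\le C_n\int_{B(x_Q,1/\eta)}\psi(x_0-y)\,d\sigma(y).
\]
These contributions sum to at most $C_n\psi*\sigma(x_0)$. There are none if $\sigma(\R^d)\le\eta$.

Suppose that the cut is light at $Q$. If $|x-y|\le\tau$, the definition of $b$ gives $U(x)V(y)\le C\mathfrak a(x)$. If $|x-y|>\tau$, then
\[
\br{x-y}^\nu\le(2\delta/\tau)^\nu\br{(x-y)/\delta}^\nu\le C\delta^2\br{(x-y)/\delta}^\nu
\]
by the choice of $\nu$. In both cases,
\[
\br{x-y}^\nu U(x)V(y)\le C\mathfrak a(x)\br{(x-y)/\delta}^\nu .
\]
Adding the same estimate for the cut $(F,E)$ proves \eqref{step}.

\emph{Step 2: smooth sources.} Let $f\in C_c^\infty(\R^d)$. The function $\mathfrak a$ does not depend on the cut. We may therefore integrate \eqref{step} over the level sets of $f$ and use the coarea formula:
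\begin{equation}\label{stepf}
\psi*\Os_1f\le C_n\,\psi*g+C\delta^{-2}\psi*(\mathfrak a\,\Os_\delta f).
\end{equation}
For $t>0$ put $H=g^s+t$, and let $Y_\rho$ be the best constant in
\[
\psi_\rho*\Os_\rho f\le Y_\rho\,\rho\,(\psi_\rho*H)^{1/s}.
\]
Since $\Os_\rho f\le C\rho\n{\nabla f}_\infty$, we have $\sup_\rho Y_\rho<\infty$.

On each cube $Q'$, the function $\mathfrak a$ is constant, and $\int_{Q'}\Os_\delta f\le C\int_{Q'}\psi_\delta*\Os_\delta f$ because $\delta\le\tau$. Hence the last term in \eqref{stepf} is at most
\[
C\delta^{-1}Y_\delta\,\psi*\big(\mathfrak a\,(\psi_\delta*H)^{1/s}\big)\le C\tau^\theta Y_\delta\,(\psi*\psi_\delta*H)^{1/s}\le C\tau^\theta Y_\delta\,(\psi*H)^{1/s}.
\]
Here we used H\"older's inequality and \eqref{small}.

Fix $n$ so large that $C\tau^\theta\le1/2$, both here and in Step 3. This fixes $\eta$, and under (H2) it defines $\Lambda_0=1+\eta$. We obtain $Y_1\le C_n+Y_\delta/2$. By dilation, $Y_\rho\le C_n+Y_{\delta\rho}/2$ for all $\rho>0$. Thus $\sup_\rho Y_\rho\le2C_n$. Letting $t\searrow0$ proves \eqref{loc1} for smooth $f$.

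\emph{Step 3: proof of \eqref{loc2}.} Here $p=\infty$. The function $y(\rho)=\rho^{-1}\n{\Os_\rho\chi_E}_1$ is bounded by $C\mathcal H^{d-1}(\partial E)$. Integrate \eqref{step} over $\R^d$, use \eqref{small}, and dilate. This gives
\[
y(\rho)\le C_nP\,\mathbf 1_{\{\eta\rho^{d-1}<P\}}+\tfrac12y(\delta\rho).
\]
Iteration proves \eqref{loc2} with $\gamma=\log2/\log(1/\delta)$.

\emph{Step 4: approximation.} Let $f\in W^{1,s}(D)$. Let open sets $D_j\Subset D$ increase to $D$, and put $\mu_j=\mu+I_{D_j}$. The spaces $H^1_{\mu_j}$ increase and have dense union in $H^1_\mu$. Indeed, a nonnegative $u\in H^1_\mu$ is the limit of $\min\{u,(\varphi_i)_+\}$, where $\varphi_i\in C_c^\infty(D)$ tends to $u$ in $H^1$ and quasi-everywhere. By comparison, the kernels $J_\rho$ and $G$ for $\mu_j$ therefore increase to those for $\mu$.

On $D_j$, the function $f$ is a $W^{1,s}$ limit of functions in $C_c^\infty(\R^d)$. Fatou's lemma gives \eqref{loc1} for $\mu_j$, and monotone convergence gives it for $\mu$. \qed

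\appendix
\section{Auxiliary lemmas}
\begin{lemma}\label{pair}
Let $u,v\in H^1(B(x,1))$ take values in $[0,1]$, with $uv=0$. Suppose that $-\dv(A_1\nabla u)\le1$ and $-\dv(A_2\nabla v)\le1$, where $A_1,A_2\in M(1,\Lambda)$. Put $\Pi(\rho)=\sup_{B(x,\rho)}u\cdot\sup_{B(x,\rho)}v$. For $\rho\le1/4$:
\begin{enumerate}
\item $\Pi(\rho)\le C\rho^\kappa$ for some $\kappa=\kappa(d,\Lambda)\in(0,1)$;
\item $\Pi(\rho)\le C\rho^2\big(1+(\fint_{B(x,2\rho)}|\nabla u|^2)^{1/2}(\fint_{B(x,2\rho)}|\nabla v|^2)^{1/2}\big)$;
\item $\Pi(\rho)\le C\rho^2$ if $A_1=A_2=\mathrm{Id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B(x,2\rho)$. One of the two functions, say $u$, vanishes on half of $B$. By \eqref{S2}, $\Pi(\rho)\le(1-c)\Pi(2\rho)+C\rho^2$. Iteration gives Item 1, and this defines $\kappa$.

Let $t$ be the proportion of $B$ on which $u>0$. Since $u$ vanishes on half of $B$, and $v$ vanishes on a proportion at least $t$, Poincar\'e's inequality gives
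\[
\Big(\fint_Bu\Big)^2\le t\fint_Bu^2\le Ct\rho^2\fint_B|\nabla u|^2,\qquad t\Big(\fint_Bv\Big)^2\le C\rho^2\fint_B|\nabla v|^2 .
\]
Together with \eqref{S1}, these imply Item 2.

For Item 3 we use the monotonicity formula of \cite{CJK}, proved without a continuity assumption in \cite{Ve}. For $u,v$ as above with $A_1=A_2=\mathrm{Id}$, it gives
\[
\frac1{\rho^4}\int_{B(x,\rho)}\frac{|\nabla u|^2}{|y-x|^{d-2}}\,dy\int_{B(x,\rho)}\frac{|\nabla v|^2}{|y-x|^{d-2}}\,dy\le C(d),\qquad\rho\le\tfrac12 .
\]
Hence the product of averages in Item 2 is bounded.
\end{proof}

\begin{lemma}\label{many}
Let $s$ be basic, $p=s'$, and $A\in M(1,\Lambda)$. Let $z,z^*\in H^1_{\rm loc}(\R^d)$ take values in $[0,1]$, with $-\dv(A\nabla z)\le1$ and $-\dv(A^*\nabla z^*)\le1$. Consider finitely many pairs $u,v\in H^1_{\rm loc}(\R^d)$, with values in $[0,1]$, such that
\[
\begin{gathered}
uv=0,\qquad-\dv(A^*\nabla u)\le1,\qquad-\dv(A\nabla v)\le1,\\
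\nabla u=\chi_{\{u>0\}}\nabla z^*,\qquad\nabla v=\chi_{\{v>0\}}\nabla z .
\end{gathered}
\]
Under (H2) assume $A=\mathrm{Id}$. Under (H3) assume $A=A^*$ and $z=z^*$. Let $a(x,\rho)$ be the maximum over the pairs of $\sup_{B(x,\rho)}u\cdot\sup_{B(x,\rho)}v$. Then there are $\lambda\in(1,2]$ and $C$, depending only on $d,\Lambda,s$, such that for every unit cube $Q$,
\[
\n{a(\cdot,\rho)}_{L^p(Q)}\le C\rho^\lambda\qquad(0<\rho\le1).
\]
\end{lemma}

\begin{proof}
Under (H2), use Lemma \ref{pair}(3).

Under (H1), Lemma \ref{pair}(1) gives $a\le C\rho^\kappa$. Lemma \ref{pair}(2) gives
\[
a(x,\rho)\le C\rho^2\Big(1+\fint_{B(x,2\rho)}|\nabla z|^2+|\nabla z^*|^2\Big),
\]
so $\n{a(\cdot,\rho)}_{L^1(Q)}\le C\rho^2$ by \eqref{S1}. Interpolation proves the claim with $\lambda=2/p+\kappa/s$. This exceeds $1$ exactly when $s>2-\kappa$.

Assume (H3). We first construct a symmetric $\tilde A$, with determinant $1$ and eigenvalues in $[1/K,K]$, such that $\tilde A\nabla z=K^{-1}A\nabla z$. Where $\nabla z=0$, take $\tilde A=\mathrm{Id}$. Elsewhere put $\xi=\nabla z/|\nabla z|$. Write $K^{-1}A\xi=(c_1,c_2)$ in the basis $(\xi,\xi^\perp)$, and take
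\[
\tilde A=\begin{pmatrix}c_1&c_2\\c_2&(1+c_2^2)/c_1\end{pmatrix}.
\]
The spectrum of $K^{-1}A$ lies in $[1/K,K]$, so $1+c_1^2+c_2^2\le(K+1/K)c_1$. This is the required bound on the trace of $\tilde A$.

Every function $u$ or $v$ in our family satisfies $-\dv(\tilde A\nabla\,\cdot)\le1$. By the measurable Riemann mapping theorem, there is a $K$-quasiconformal map $\phi$ of the plane with $D\phi\,\tilde A\,D\phi^{T}=(\det D\phi)\,\mathrm{Id}$. Composition with $\phi^{-1}$ turns $\tilde A$-subsolutions into subharmonic $H^1_{\rm loc}$ functions. We use two facts about $\phi$ (see \cite{AIM}), with constants depending only on $K$.
\begin{itemize}
\item The image $\phi B(x,\rho)$ lies between two discs of comparable radii centered at $\phi(x)$, and $|\phi(2B)|\le C|\phi B|$ for every disc $B$.
\item For every measurable subset $X$ of a disc $B$, Astala's theorem \cite{As} gives
\begin{equation}\label{astala}
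|\phi X|\le C(|X|/|B|)^{1/K}|\phi B| .
\end{equation}
\end{itemize}

Let $\rho\le\tau\le1$, with $1/\tau$ an integer, and put $\Theta(x)=|\phi B(x,\rho)|/|\phi B(x,\tau)|$. Let $\zeta\in H^1_0(B(x,\tau))$ solve $-\dv(\tilde A\nabla\zeta)=1$, so that $0\le\zeta\le C\tau^2$. For each pair, $(u-\zeta)_+$ and $(v-\zeta)_+$ are $\tilde A$-subsolutions with product zero. Compose them with $\phi^{-1}$, divide each by its supremum, and apply Lemma \ref{pair}(3) after a dilation. By the first fact above,
\begin{equation}\label{qcstep}
a(x,\rho)\le C\,\Theta(x)\,a(x,\tau)+C\tau^2 .
\end{equation}

Put $\lambda_0=2/K+2/p$. The condition $s>2K/(K+2)$ means that $\lambda_0>1$. We claim that for every square $Q'$ of side $\tau$,
\begin{equation}\label{theta}
\Big(\fint_{Q'}\Theta^p\Big)^{1/p}\le C(\rho/\tau)^{\lambda_0}.
\end{equation}
With $\Theta_0=(\rho/\tau)^{2/K}$, \eqref{astala} gives $\Theta\le C\Theta_0$. This settles the case $K<2$, where $p=\infty$.

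If $K\ge2$, then $p>2\ge K/(K-1)$. Take a maximal $2\rho$-separated subset of $Q'\cap\{\Theta>t\}$, say with $N$ points. Apply \eqref{astala} to the union of the discs of radius $\rho$ about these points, inside a disc of radius $3\tau$. We get $Nt\le CN^{1/K}\Theta_0$. Therefore
\[
|Q'\cap\{\Theta>t\}|\le C\rho^2(\Theta_0/t)^{K/(K-1)} .
\]
Integration over $0<t\le C\Theta_0$ gives $\int_{Q'}\Theta^p\le C\rho^2\Theta_0^p$, which is \eqref{theta}.

Finally, put $\Phi(\rho)=\n{a(\cdot,\rho)}_{L^p(Q)}$. This function is nondecreasing and at most $1$. For $x,y\in Q'$ we have $a(x,\tau)\le a(y,3\tau)$. Tiling $Q$ by such squares and using \eqref{qcstep} and \eqref{theta}, we obtain
\[
\Phi(\rho)\le C(\rho/\tau)^{\lambda_0}\Phi(3\tau)+C\tau^2 .
\]
Fix $1<\lambda<\min\{\lambda_0,2\}$. Take $\tau=L^{-i}$ and $\rho=3L^{-i-1}$, where the integer $L\ge3$ satisfies $C(3/L)^{\lambda_0}\le L^{-\lambda}/2$. Induction on $i$ gives $\Phi(3L^{-i})\le CL^{-i\lambda}$. By monotonicity, $\Phi(\rho)\le C\rho^\lambda$.
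\end{proof}

\end{document}
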